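\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\diam}{{\Diamond}}
\newcommand{\br}{\breve}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
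\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Removable singularities and local Shimura varieties]{Removable singularities for maps to local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that morphisms to a moduli space of $p$-adic shtukas with one leg, for instance to a local Shimura variety, extend across every nowhere dense analytic subset of a normal rigid space. The ground field is arbitrary and may be $\BC_p$. Compact sets of small Hausdorff dimension are removable as well. We also show that these moduli spaces are Kobayashi hyperbolic, and that they receive no non-constant morphisms from connected algebraic varieties or proper rigid spaces. This strengthens the $p$-adic Borel extension theorem of Oswal and Pappas and answers two of their questions.
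\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The general set-up}
By a theorem of Borel \cite{Bo}, a holomorphic map from a punctured polydisk to a torsion-free arithmetic quotient of a bounded symmetric domain extends to a map from the polydisk to the Baily--Borel compactification. When the target is the domain itself, boundedness gives much more. One can fill in any nowhere dense analytic subset of a normal complex space and, by Painlev\'e's theorem, any compact set of length zero in a disk. We prove statements of this kind for the local Shimura varieties of \cite{RV}, \cite{SW}, and for the moduli spaces of $p$-adic shtukas which generalize them.

A $p$-adic form of Borel's theorem was found by Oswal--Shankar--Zhu--Patel \cite{OSZP} for Shimura varieties of abelian type and for Rapoport--Zink spaces. Bakker--Oswal--Shankar--Yao \cite{BOSY} treat general Shimura varieties at large primes, and Diao--Yao \cite{DY} prove a related extension theorem for local systems. The work closest to ours is that of Oswal--Pappas \cite{OP}. For all local shtuka data, they extend morphisms from a punctured polydisk $\BB^{\times s}\times\BB^t$ to the polydisk \cite[Thm.~3.1.1]{OP}. For a source $\BB^\times\times X$ with $X$ smooth, they obtain an extension near each classical point of the boundary \cite[Cor.~3.1.3]{OP}.

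These four papers rely on de Rham and crystalline local systems, and so they need a discretely valued ground field. (For maps to curves there is no such restriction, see \cite{Ch2}.) Oswal and Pappas ask whether extension and Brody hyperbolicity persist over fields like $\BC_p$, and whether local Shimura varieties are Kobayashi hyperbolic \cite[\S4, Questions 1 and 2]{OP}. Both questions have a positive answer.

\subsection{Main results}
Fix local shtuka data $(G,[b],\{\mu\})$ with reflex field $E$, and any compact open subgroup $K\subset G(\BQ_p)$. Write $\Sht_K$ for the moduli space of shtukas over $\Spd(\br E)$. All morphisms to $\Sht_K$ are taken over $\Spd(\br E)$. For minuscule $\mu$ we have $\Sht_K=\CM_K^\diam$, where $\CM_K$ is the local Shimura variety. Let $F$ be \emph{any} complete non-archimedean extension of $\br E$.

\begin{theorem}\label{thmA}
Let $X$ be a normal rigid space over $F$ and let $Z\subset X$ be a nowhere dense closed analytic subset. Every morphism $(X\setminus Z)^\diam\to\Sht_K$ extends uniquely to $X^\diam$. If $\mu$ is minuscule, every analytic morphism $X\setminus Z\to\CM_K$ extends uniquely to $X$.
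\end{theorem}

The set $Z$ does not have to be analytic. Normalize the absolute value by $|p|=1/p$, let $\CH^\delta$ denote $\delta$-dimensional Hausdorff measure, and let $\BB_F$ be the closed unit disk.

\begin{theorem}\label{thmB}
There is $\delta>0$, depending only on $(G,[b],\{\mu\})$, with the following property. If $Z\subset\CO_F$ is compact and $\CH^\delta(Z)=0$, then every morphism $(\BB_F\setminus Z)^\diam\to\Sht_K$ extends uniquely to $\BB_F^\diam$.
\end{theorem}

This covers all compact sets of capacity zero, since these have Hausdorff dimension zero, and also Cantor sets of small positive dimension. Some bound on the size of $Z$ is necessary: the set $\BZ_p$, of dimension $1$, is not removable for Drinfeld's half plane. Our $\delta$ is explicit, but we do not determine the best value. Both theorems are cases of Theorem \ref{main}.

\begin{theorem}\label{thmC}
Let $S$ be a geometrically connected rigid space over $F$. Assume that $S$ is the analytification of a scheme of finite type, or is Zariski open in a proper rigid space. Then every morphism $S^\diam\to\Sht_K$ factors through $\Spd(F)$.
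\end{theorem}

In \cite[Thms.~1.2.2, 1.2.3, 3.2.1]{OP} this is shown when $F/\br E$ is finite and $S$ is a smooth rational curve or a smooth quasi-projective variety with finite geometric fundamental group. For $S$ proper and $\mu$ minuscule it would also follow from the conjecture of Hansen and Scholze that $\CM_K$ is Stein; see \cite{Ya} for some cases of that conjecture.

\begin{theorem}\label{thmD}
For every complete algebraically closed extension $C$ of $\br E$, the Kobayashi--Cherry semi-distance on $\Sht_K(C)$ separates points.
\end{theorem}

\subsection{Discussion of the proofs}
We use neither the $p$-adic Riemann--Hilbert correspondence nor integral models. At infinite level a shtuka is determined by a period matrix $s$ with entries in $B^{\phi=p^c}$, for a suitable $c>0$. This description, with its determinant condition, goes back to Scholze--Weinstein \cite[\S6]{SWp} for Rapoport--Zink spaces. We attach to $s$ a positive number $w(s)$, the height of its Newton polygon at $1/2$. The negative function $-w$ is our substitute for the logarithm of the norm on a bounded domain. It is a Legendre transform, and its subharmonicity is an analogue of Kiselman's minimum principle \cite{Ki}.

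The main point is an integrality property. Along a morphism from a rigid space, the dominant Teichm\"uller coefficients of $s$ are nearly Galois invariant on a finite cover of bounded degree. By a lemma of Ax, suitable powers of them have the absolute values of analytic functions. It follows that, on a disk, every non-zero slope of $w$ has size at least $\eps w$, for a fixed $\eps>0$. If $w$ decreases towards $Z$, it therefore decays like a power of the radius, and a mass distribution argument shows that $\CH^\delta(Z)>0$. This last step is modelled on the classical theory of removable sets for H\"older continuous harmonic functions \cite{Ca}.

Once $s$ is known to be bounded, the same integrality gives a Schwarz lemma which is uniform in $Z$. Morphisms to $\Sht_K$ are thus uniformly continuous, and for smooth $X$ they extend by completeness. For normal $X$ we resolve the singularities and show that the exceptional fibers are contracted; a step of this type also occurs in \cite{BOSY}.

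\subsection{Organization}
Period matrices and the function $w$ are introduced in \S\ref{s:pre}. In \S\ref{s:thms} we state the general extension theorem and the Schwarz lemma, and then give the proofs. Two open problems are recorded in \S\ref{s:q}.

\section{Definitions and preliminaries}\label{s:pre}

\subsection{General assumptions and notation}
Valuations of rank one are written $v$, with $v(p)=1$ and $|\cdot|=p^{-v}$. The letters $C$, $C'$ denote complete algebraically closed extensions of $\br E$. A rigid space over $F$ is an adic space locally of finite type over $\Spa(F,\CO_F)$. We write $X(C)$ for the set of $\Spa(C,\CO_C)$-points of $X$. For a rigid space it carries the topology induced from $C$.

For a rigid or perfectoid affinoid $X$, let $[X]$ be its Berkovich space. This is the set of rank one points, and it is a compact Hausdorff quotient of $|X|$. Closed subsets of $[X]$ correspond to closed subsets of $|X|$ which are \emph{generalizing}, that is, stable under generalization. If $U$ is the complement of such a subset, $[U]$ is the corresponding open subset of $[X]$. We also write $[X]$ for the Berkovich space of a proper rigid space. The valuation at $x\in[X]$ is $v_x$. The valuation of a tuple or of a matrix is the minimum over its entries.

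\subsection{Moduli of shtukas}
Let $S$ be an affinoid perfectoid space over $\br E$. It defines a Cartier divisor $\infty$ on the Fargues--Fontaine curve $X_{FF,S}$ of its tilt. By \cite[\S23.3]{SW}, the $S$-points of $\Sht_\infty=\varprojlim_K\Sht_K$ are the isomorphisms of $G$-torsors
\[
\alpha:\CE^1|_{X_{FF,S}\setminus\infty}\xrightarrow{\ \sim\ }\CE^b|_{X_{FF,S}\setminus\infty}
\]
which are meromorphic along $\infty$ and bounded by $\mu$. Here $\CE^1$ is the trivial torsor. The sign convention for $\mu$ will play no role. The group $G(\BQ_p)$ acts on the right, and $\Sht_\infty\to\Sht_K$ is a $\underline K$-torsor. The diamond $\Sht_K$ is locally spatial and separated over $\Spd(\br E)$, see \cite[\S2.2]{OP}.

\begin{lemma}\label{sep}
Let $Y$ be a locally spatial diamond over $\Spd(\br E)$.

{\rm a)} Two morphisms $Y\to\Sht_K$ which agree on $Y(C)$ for all $C$ are equal. If $Y=X^\diam$ for a rigid space $X$ over $F$, it suffices that they agree on an open subspace $U$ with $U(C)$ dense in $X(C)$ for all $C/F$.

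{\rm b)} Let $Y'\to Y$ be a $v$-surjection of locally spatial diamonds. A morphism $Y'\to\Sht_K$ which is constant on the fibers of $Y'(C)\to Y(C)$ for all $C$ descends to $Y$.
\end{lemma}

\begin{proof}
By separatedness the equalizer in (a) is a closed subdiamond, so it is determined by a closed subset of $|Y|$ (\cite[Prop.~12.15]{Sch}). Every point is a specialization of the image of a $C$-point. This gives the first claim, and the second follows because $X(C)\to|X|$ is continuous. For (b), apply (a) to $Y'\times_YY'$.
\end{proof}

\subsection{$p$-adic period rings}
We recall some facts from \cite[Ch.~1]{FF} and \cite[\S\S4--5]{KL}. Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $C$. For $x\in[S]$ and $a\in R^\flat$, put $v_x(a)=v_x(a^\sharp)$. For $r>0$, define on $W(R^{\flat+})[1/p,1/[p^\flat]]$
\[
v_{x,r}\Big(\sum_i[a_i]p^i\Big)=\inf_i\,(v_x(a_i)+ir),\qquad v_{S,r}=\inf_{x\in[S]}v_{x,r}.
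\]
The ring $B(S)$ is the completion for all the $v_{S,r}$. Finite sums $\sum[a_i]p^i$ are dense in it, so $v_{x,r}(\sigma)\in\BR\cup\{+\infty\}$ is continuous in $(x,r)$ for each $\sigma\in B(S)$. Each $v_{x,r}$ is multiplicative, and $v_{x,pr}(\phi(\sigma))=p\,v_{x,r}(\sigma)$. For $S=\Spa(C,\CO_C)$ we write $B(C)$ and $v_r$. If $0\ne\sigma\in B(C)$, the function $r\mapsto v_r(\sigma)$ is finite, concave, and piecewise affine with integer slopes.

Fix integers $m,n,c\ge1$ and set
\[
H(S)=\mathrm{Mat}_{m\times n}\big(B(S)^{\phi=p^c}\big)=\mathrm{Hom}_{X_{FF,S}}(\CO^n,\CO(c)^m).
\]
For $0\neq s\in H(C)$ we have
\begin{equation}\label{frob}
v_{pr}(s)=p\,v_r(s)-cpr .
\end{equation}
So $v_r(s)/r$ drops by $c$ when $r$ is multiplied by $p$. By concavity,
\begin{equation}\label{compare}
v_{r'}(s)/r'\ \ge\ v_r(s)/r-kc\qquad\text{if } k\in\BZ \text{ and } r'\le p^kr .
\end{equation}
Applying this at all points of $S$, we see that $H(S)$ is complete for the single valuation $v_{S,1}$. For $0\ne s\in H(C)$, define
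\[
w(s)=\sup_{r>0}\big(v_r(s)-r/2\big).
\]

\begin{lemma}\label{wlemma}
{\rm a)} The supremum is attained at a unique $r=r(s)$, and $0<w(s)\le 2c\,r(s)$. The left and right slopes of $r\mapsto v_r(s)$ at $r(s)$ differ by at most $c$.

{\rm b)} A lower bound for $v_1(s)$ gives a positive lower bound for $w(s)$, and conversely. The resulting bounds do not depend on $s$ or $C$.
\end{lemma}

\begin{proof}
a) By \eqref{compare}, $v_r(s)/r=-c\log_pr+O(1)$. Hence $v_r(s)-r/2$ is positive for small $r$, tends to $0$ as $r\to0$, and tends to $-\infty$ as $r\to\infty$. It is concave with slopes in $\frac12+\BZ$, so it has a unique maximum, which is positive. Comparing its values at $r(s)$ and $pr(s)$ gives $w(s)\ge p\,w(s)-cp\,r(s)$, so $w(s)\le2c\,r(s)$. By \eqref{frob}, the left slope at $pr(s)$ is $c$ less than the left slope at $r(s)$. The right slope at $r(s)$ lies between the two.

b) Suppose $v_1(s)\ge-L$ for an integer $L\geq 0$. For $r=p^{-L-1}$ we get $v_r(s)/r\ge1$, so $w(s)\ge p^{-L-1}/2$. Conversely, if $p^kw(s)\ge2c$, then $1\le p^kr(s)$ by (a), and \eqref{compare} gives $v_1(s)\ge-kc$.
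\end{proof}

\subsection{Shtukas and period matrices}\label{ss:period}
Let $C_0$ be a completed algebraic closure of $\br E$. When working over a field $C$, we fix an $\br E$-embedding $C_0\subset C$ and use it for everything over $C$.

Choose a faithful representation $\rho:G\to\GL_n$. After conjugating $\rho$ we may assume that $\rho(K)\subset\GL_n(\BZ_p)$, and we view $K$ as a group of matrices. Let $K_l$ be the kernel of $K\to\GL_n(\BZ/p^l)$. Let $\CV$ be the vector bundle on $X_{FF,C_0}$ attached to $\CE^b$ and $\rho$. There is an integer $N$, depending on $\rho$ and $\mu$, such that every $\alpha\in\Sht_\infty(S)$ induces a map $\rho(\alpha):\CO^n\to\CV(N\infty)$.

Choose $c\ge1$ such that $\CV(N\infty)^\vee\otimes\CO(c)$ is globally generated (\cite[Thm.~II.2.6]{FS}). This gives an embedding $\tau:\CV(N\infty)\hookrightarrow\CO(c)^m$ as a subbundle. The \emph{period matrix} of $\alpha$ is
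\[
s(\alpha)=\tau\circ\rho(\alpha)\in H(S).
\]
It determines $\alpha$, and $s(\alpha k)=s(\alpha)k$ for $k\in K$. The numbers $n$ and $c$ can be chosen independently of $K$. We set
\begin{equation}\label{delta}
\eps=\big(4c\cdot c!\cdot p^{\,n^2+3}\big)^{-1},\qquad \delta=\eps/\log p .
\end{equation}

All coweights bounded by $\mu$ have the same composite with $\det\rho$. Hence $\det\rho(\alpha)$ is an isomorphism $\CO\to(\det\CV)(d\infty)$, for an integer $d$ independent of $\alpha$. We may assume that $\Sht_\infty$ is non-empty. Then $(\det\CV)(d\infty)$ has degree zero, and we fix a trivialization $\iota$ of it over $X_{FF,C_0}$. Since $H^0(X_{FF,S},\CO)=C^0(|S|,\BQ_p)$, we can write
\[
\det\rho(\alpha)=u(\alpha)\,\iota,\qquad u(\alpha)\in C^0(|S|,\BQ_p^\times).
\]
Let $e(\alpha)=v(u(\alpha))$, a locally constant function on $|S|$. Pick $n$ rows of $\tau$ which are generically independent. The corresponding minor of $s(\alpha)$ is $u(\alpha)\Delta$, for a fixed $0\ne\Delta\in B(C_0)$. In particular $s(\alpha)$ vanishes at no point of $S$.

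\begin{proposition}\label{closed}
Let $\alpha_j\in\Sht_\infty(S)$, $j\in\BN$. Suppose that $e(\alpha_j)$ is independent of $j$ and that $s(\alpha_j)$ converges in $H(S)$. Then the limit is $s(\alpha)$ for some $\alpha\in\Sht_\infty(S)$.
\end{proposition}

\begin{proof}
Let $\overline\BN$ be the one-point compactification of $\BN$, and put $S'=S\times\underline{\overline\BN}$. Then $B(S')=C^0(\overline\BN,B(S))$, so the sequence and its limit define $s'\in H(S')$. An identity between sections of a vector bundle coming from $X_{FF,S}$ holds over $S'$ once it holds for all $j\in\BN$. In particular $s'$ maps to zero in the cokernel of $\tau$. Thus $s'=\tau\circ g$ for some $g:\CO^n\to\CV(N\infty)$ over $S'$.

The minors $u(\alpha_j)\Delta$ converge. By multiplicativity of $v_{x,1}$, the $u(\alpha_j)$ converge uniformly. Their valuation is independent of $j$, so they define $u'\in C^0(|S'|,\BQ_p^\times)$, and $\det g=u'\iota$. Hence $g$ is an isomorphism away from $\infty$ and is meromorphic along $\infty$. It is given by a matrix in $\GL_n(B(S')[1/t])$, where $t\in B(C_0)^{\phi=p}$ has divisor $\infty$.

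After clearing powers of $t$, the equations of $\rho(G)$ in $\GL_n$ hold for this matrix, because they hold for all $j\in\BN$. So $g=\rho(\alpha')$ for a meromorphic isomorphism $\alpha'$ of $G$-torsors. The locus where $\alpha'$ is bounded by $\mu$ is closed (\cite[Prop.~19.2.3]{SW}) and contains the dense subset $|S|\times\BN$. Therefore $\alpha'\in\Sht_\infty(S')$, and we take for $\alpha$ its fiber at the limit point.
\end{proof}

A period matrix of $y\in\Sht_K(C)$ is the period matrix of a lift of $y$ to $\Sht_\infty(C)$. The group $K$ preserves each $v_r$, and also $w$ and $e$. So these are functions on $\Sht_K(C)$. For $y,y'\in\Sht_K(C)$ with period matrices $s,s'$, set
\[
\nu(y,y')=\max_{k\in K}v_1(s'k-s)\in\BR\cup\{+\infty\}.
\]
As $K$ is compact and acts continuously by isometries, $p^{-\nu}$ is an ultrametric distance on $\Sht_K(C)$. None of these functions changes when $C$ is enlarged. In particular, a morphism $f:U^\diam\to\Sht_K$ gives functions $w\circ f$ and $v_1\circ f$ on the rank one points of $U$.

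\section{Statements and proofs}\label{s:thms}

\subsection{$p$-adic Borel extension}
Let $\delta$ be as in \eqref{delta}.

\begin{definition}
A closed generalizing subset $Z$ of a rigid space $X$ over $F$ is \emph{$\delta$-thin} if the following hold for every $C/F$.
\begin{itemize}
\item[(T1)] The set $(X\setminus Z)(C)$ is dense in $X(C)$.
\item[(T2)] For every $F$-morphism $\BB_C\to X$, the preimage of $Z$ is either all of $\BB_C$, or a set $Z'\subset\CO_C$ of classical points with $\CH^\delta(Z')=0$.
\end{itemize}
\end{definition}

The set $Z'$ is closed in $[\BB_C]$, hence compact. Thinness is preserved by restriction to open subspaces and by extension of $F$.

\begin{theorem}\label{main}
Let $X$ be a normal rigid space over $F$ and let $Z\subset X$ be $\delta$-thin. Every morphism $(X\setminus Z)^\diam\to\Sht_K$ extends uniquely to a morphism $X^\diam\to\Sht_K$.
\end{theorem}

The proof is in \S\ref{ss:smooth} and \S\ref{ss:normal}. The diamond functor is fully faithful on normal rigid spaces over $F$ (\cite[Prop.~10.2.3]{SW}), so for minuscule $\mu$ we get the same statement for analytic morphisms to $\CM_K$. Theorems \ref{thmA} and \ref{thmB} then follow from the next lemma.

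\begin{lemma}\label{examples}
{\rm a)} A nowhere dense closed analytic subset of a reduced rigid space is $\delta$-thin.

{\rm b)} A compact set $Z\subset\CO_F$ with $\CH^\delta(Z)=0$ is $\delta$-thin in $\BB_F$.
\end{lemma}

\begin{proof}
a) Locally the subset lies in the zero set of a non-zero-divisor. By flatness this function remains a non-zero-divisor on every affinoid subdomain of $X_C$, which gives (T1). A proper closed analytic subset of $\BB_C$ is finite, which gives (T2).

b) A compact subset of $C$ has empty interior, so (T1) holds. Let $g:\BB_C\to\BB_C$ be non-constant. Then $g^{-1}(Z)$ is a compact set of classical points. After removing the finitely many critical points of $g$, we can cover it by countably many disks on each of which $g$ multiplies distances by a non-zero constant. Hence $\CH^\delta(g^{-1}(Z))=0$.
\end{proof}

\begin{remark}\label{sharp}
a) Normality cannot be dropped. Glue two disks at a point, remove that point, and send the two components to different points of $\Sht_K$.

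b) For Drinfeld's datum, with $G$ the unit group of the quaternion division algebra over $\BQ_p$ and $K$ maximal, $\CM_K$ is a disjoint union of copies of $\Omega=\BP^1\setminus\BP^1(\BQ_p)$. The inclusion $\BB_F\setminus\BZ_p\to\Omega$ does not extend to $\BB_F$. So in this case Theorem \ref{main} fails for every exponent greater than $1$.
\end{remark}

\subsection{A Schwarz lemma and $p$-adic Kobayashi hyperbolicity}
Everything will be deduced from the following estimate. Note that $1/\eps$ is an integer.

\begin{theorem}\label{schwarz}
For every $w_0>0$ and every integer $M\ge0$ there is an integer $\Lambda(w_0,M)\ge1/\eps$ such that the following holds for all $C$. Let $Z\subset\CO_C$ be compact with $\CH^\delta(Z)=0$, let $f:(\BB_C\setminus Z)^\diam\to\Sht_K$ be a morphism, and let $z,z'\in\CO_C\setminus Z$.
\begin{itemize}
\item[i)] We have $e(f(z))=e(f(z'))$. If $v(z-z')\ge1/\eps$, then $w(f(z))=w(f(z'))$.
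\item[ii)] If $w(f(z))\ge w_0$ and $v(z-z')\ge\Lambda(w_0,M)$, then $\nu(f(z),f(z'))\ge M$.
\end{itemize}
\end{theorem}

Before proving this, we deduce Theorem \ref{thmD}. A chain from $y$ to $y'$ in $\Sht_K(C)$ consists of morphisms $f_1,\dots,f_q:\BB_C^\diam\to\Sht_K$ and points $z_i,z_i'\in\CO_C$ with
\[
f_1(z_1)=y,\qquad f_i(z_i')=f_{i+1}(z_{i+1}),\qquad f_q(z_q')=y'.
\]
Following Cherry \cite{Ch1}, the semi-distance $d(y,y')\in[0,+\infty]$ is the infimum of $\sum_i|z_i-z_i'|$ over all chains.

\begin{proof}[Proof of Theorem \ref{thmD}]
Suppose that $d(y,y')=0$. Given $M$, there is a chain with $v(z_i-z_i')\ge\Lambda(w(y),M)$ for all $i$. By (i), $w$ equals $w(y)$ at every $f_i(z_i)$. By (ii) and the ultrametric inequality, $\nu(y,y')\ge M$. Since $M$ is arbitrary, $y=y'$.
\end{proof}

The variant in \cite[\S4]{OP} uses classical points and disks over finite extensions of $\br E$. Such a chain lifts to a chain over $C_0$ from a given geometric point above $y$ to one of the finitely many geometric points above $y'$. So that variant separates points too.

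\subsection{The proof of the Schwarz lemma}\hfill

\smallskip
{\bf A) Integrality.} Let $U$ be a smooth rigid space over $C$ which is either proper or the complement of a closed generalizing subset of an affinoid. Every point of $[U]$ then has a basis of affinoid neighborhoods. Let $\kappa>0$ be rational. We call $u:[U]\to\BR$ \emph{$\kappa$-integral at $x$} if, on an affinoid neighborhood of $x$,
\[
u=\kappa\min_i v(g_i)
\]
for finitely many invertible analytic functions $g_i$. Rational constants are $\kappa$-integral, and so are finite sums and minima of $\kappa$-integral functions.

\begin{lemma}\label{trace}
Let $Y\to V$ be a finite \'etale Galois cover of smooth affinoids with group $\Gamma$. If $u:[Y]\to\BR$ is $\kappa$-integral at all points above $x\in[V]$, then $\sum_{\gamma\in\Gamma}\gamma^*u$, viewed on $[V]$, is $\kappa$-integral at $x$.
\end{lemma}

\begin{proof}
After shrinking $V$, the space $Y$ is a disjoint union of small neighborhoods of the points above $x$. So $u=\kappa\min_{1\le i\le a}v(g_i)$ with $g_i\in\CO(Y)^\times$. The polynomial $\prod_\gamma\sum_i\gamma(g_i)T^i$ has coefficients $h_j\in\CO(V)$. By Gauss's lemma, $\sum_\gamma\gamma^*u=\kappa\min_jv(h_j)$. Near $x$ we may discard those $h_j$ which vanish at $x$.
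\end{proof}

We will use the following result of Ax \cite[Prop.~1]{Ax}. Let $P$ be a complete valued extension of $\BQ_p$ and let $h$ be algebraic over $P$. If $v(h'-h)\ge\beta$ for all conjugates $h'$ of $h$, then there is $g\in P$ with $v(h-g)\ge\beta-p/(p-1)^2$. Note that $p/(p-1)^2\le2$.

Let $Y$ be a connected smooth affinoid over $C$. Let $(Y_j)$ be a universal tower of connected finite \'etale Galois covers of $Y$, with group $\Pi$. The uniform completion of the tower is an affinoid perfectoid space $W=\Spa(R,R^+)$, by \cite[Lem.~10.1.6]{SW}. We have $[W]=\varprojlim[Y_j]$ and $[Y]=[W]/\Pi$. In particular $[W]\to[Y]$ is open.

\begin{lemma}\label{approx}
Let $\sigma$ be a finite tuple in $B(W)$, let $x\in[W]$ have image $y\in[Y]$, and let $r>0$. Assume that $\beta=v_{x,r}(\sigma)$ is finite and that
\[
v_{x,r}(\gamma\sigma-\sigma)\ge\beta+r\qquad\text{for all }\gamma\in\Pi\text{ fixing }x.
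\]
Let $\kappa\in p^\BZ$ with $\kappa\le r/p^2$. Then there are finitely many integers $n_i$ and functions $g_i$, invertible on a neighborhood of $y$ in $[Y]$, such that
\[
v_{x',r'}(\sigma)=\min_i\big(\kappa\,v_{x'}(g_i)+n_ir'\big)
\]
for $(x',r')$ near $(x,r)$. At $(x,r)$ all the terms are equal to $\beta$.
\end{lemma}

\begin{proof}
Approximate the entries of $\sigma$ by finite sums $\sum[a_i]p^i$, with an error on which $v_{W,r'}$ exceeds $\beta+r$ for all $r'\in[r/2,2r]$. This affects neither the hypothesis nor the values $v_{x',r'}(\sigma)$ near $(x,r)$. So we may assume that the entries are finite sums. Call a coefficient $a_i$ of an entry \emph{dominant} if $v_x(a_i)+ir=\beta$. Near $(x,r)$ only the dominant coefficients contribute to the minimum. It is therefore enough to find, for each dominant coefficient $a$, a function $g$ near $y$ with $v_{x'}(a)=\kappa\,v_{x'}(g)$ for $x'$ near $x$.

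We compute in the completed residue field $Q$ of $x$ and in its tilt. Let $\gamma$ fix $x$. For each coefficient $a_i$ we have $v_x(\gamma a_i)=v_x(a_i)$, and hence
\[
[\gamma a_i]-[a_i]-[\gamma a_i-a_i]\ \in\ p\,[a_i]\,W(\CO_{Q^\flat}).
\]
So each entry of $\gamma\sigma-\sigma$ equals $\sum[\gamma a_i-a_i]p^i$ up to an element with $v_{x,r}\ge\beta+r$. The hypothesis now gives $v_x(\gamma a_i-a_i)+ir\ge\beta+r$. For a dominant coefficient $a$, this says that $q=\gamma a/a$ satisfies $v(q-1)\ge r$.

Put $h=(a^{1/\kappa})^\sharp\in R$. Since $\kappa p^2\le r$, we have $v(q^{1/(\kappa p^2)}-1)\ge1$, so $(q^{1/(\kappa p^2)})^\sharp\equiv1\bmod p$. Raising to the power $p^2$ gives $\gamma h/h\equiv1\bmod p^3$.

Choose $h_0\in\CO(Y_j)$, for some $j$, with $v(h-h_0)\ge v_x(h)+3$ everywhere on $[W]$. Let $P$ be the completed residue field of $y$. The conjugates of $h_0(x)$ over $P$ are the elements $(\gamma h_0)(x)$ with $\gamma$ fixing $x$, and $v_x(\gamma h_0-h_0)\ge v_x(h)+3$. Ax's result gives $g\in P$ with $v_x(h-g)>v_x(h)$. By density we may take $g$ to be a quotient of elements of $\CO(Y)$, so that it is an invertible function near $y$. The strict inequality persists near $x$. There $v_{x'}(a)=\kappa\,v_{x'}(h)=\kappa\,v_{x'}(g)$.
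\end{proof}

\begin{proposition}\label{integral}
Let $U$ be as above and let $f:U^\diam\to\Sht_K$ be a morphism. For $x\in[U]$, let $s_x$ be a period matrix of the image of a geometric point over $x$.

{\rm a)} At each $x\in[U]$, the function $w\circ f$ is $\kappa$-integral for some $\kappa\ge\eps\,w(f(x))$.

{\rm b)} Let $L,M\ge0$ be integers with $v_1\circ f\ge-L$ on $[U]$, and put $l=L+M+1$. For $z\in U(C)$, the function
\[
\Phi(x)=\sum_{k\in K/K_l}\min\{v_1(s_xk-s_z),\,M\}
\]
is well defined and everywhere $p^{-2}$-integral. Its values lie in an interval of length $(L+M)[K:K_l]$.

{\rm c)} If $z'\in U(C)$ and $\Phi(z')=\Phi(z)$, then $\nu(f(z),f(z'))\ge M$.
\end{proposition}

\begin{proof}
Let $V$ be a connected affinoid neighborhood of $x$, with perfectoid cover $W$ and group $\Pi$ as above. The pull-back of $\Sht_\infty\to\Sht_K$ to $V$ is a limit of finite \'etale covers (\cite[Lem.~15.6]{Sch}), so it has a section over $W$. This gives $s\in H(W)$ and a continuous homomorphism $\chi:\Pi\to K$ with $\gamma s=s\chi(\gamma)$.

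a) Let $Y\to V$ be the Galois cover defined by $\chi^{-1}(K_1)$. Its degree $D$ is at most $p^{n^2}$. Put $r=r(s_x)$ and choose $\kappa_0\in p^\BZ$ with $r/p^3<\kappa_0\le r/p^2$. For $\gamma\in\chi^{-1}(K_1)$ we have $\gamma s-s=s(\chi(\gamma)-1)$ with $\chi(\gamma)-1$ divisible by $p$. So Lemma \ref{approx} applies to $Y$ and $\sigma=s$ at any point above $x$. The function $v_{x',r'}(s)$ is $\Pi$-invariant. Hence, for any $y\in[Y]$ above $x$,
\begin{equation}\label{local}
v_{y',r'}(s)-r'/2=\min_i\big(\kappa_0v_{y'}(g_i)+(n_i-\tfrac12)r'\big)
\end{equation}
for $y'$ near $y$ and $r'$ in a closed interval $J$ around $r$. The largest and smallest $n_i$ are the left and right slopes of $r'\mapsto v_{r'}(s_x)$ at $r$. They differ by at most $c$, by Lemma \ref{wlemma}.

For $y'=y$, the value of \eqref{local} at $r$ exceeds its values at both ends of $J$. This remains true for $y'$ near $y$. Both sides are concave in $r'$, so both attain their global maxima in $J$. The maximum of the right side is the least height at which an increasing and a decreasing term cross. Thus, near $y$,
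\[
w\circ f=\min_{n_j\le0<n_i}\ \frac{\kappa_0}{2(n_i-n_j)}\;v\big(g_i^{1-2n_j}g_j^{2n_i-1}\big).
\]
This function is $\kappa_0/(2\cdot c!)$-integral on $Y$. By Lemma \ref{trace}, $w\circ f$ is $\kappa$-integral at $x$ for $\kappa=\kappa_0/(2D\cdot c!)$. Finally $\kappa_0>r/p^3\ge w(s_x)/(2cp^3)$, so $\kappa\ge\eps\,w(s_x)$.

b) Multiplying $k$ by an element of $K_l$ changes $s_xk$ by a matrix with $v_1\ge M+1$, and another choice of $s_x$ permutes the terms. So $\Phi$ is well defined. Each term lies in $[-L,M]$.

Now let $Y\to V$ be defined by $\chi^{-1}(K_l)$, and let $\Gamma\subset K/K_l$ be its Galois group. For $k\in K$ put $\sigma_k=sk-s_z$. If $\gamma\in\chi^{-1}(K_l)$, then $v_{W,1}(\gamma\sigma_k-\sigma_k)\ge M+1$. So $u_k(x')=\min\{v_{x',1}(\sigma_k),M\}$ is a function on $[Y]$. Near a point with $v_{x',1}(\sigma_k)>M$ it is constant. At any other point Lemma \ref{approx} applies with $r=1$ and $\kappa=p^{-2}$. Hence $u_k$ is $p^{-2}$-integral everywhere. The group $\Gamma$ permutes the $u_k$ through its free action on $K/K_l$. Applying Lemma \ref{trace} to each orbit proves the claim.

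c) Put $\nu=\nu(f(z),f(z'))$ and choose $s_{z'}$ with $v_1(s_{z'}-s_z)=\nu$. For $k\in K$ we have $s_{z'}k-s_z=(s_{z'}-s_z)k+(s_zk-s_z)$, and $v_1(s_{z'}k-s_z)\le\nu$ by the definition of $\nu$. It follows that
\[
v_1(s_{z'}k-s_z)=\min\{\nu,\ v_1(s_zk-s_z)\}.
\]
So each term of $\Phi(z')$ is at most the corresponding term of $\Phi(z)$. For $k=1$ these terms are $\min\{\nu,M\}$ and $M$. Equality of the sums forces $\nu\ge M$.
\end{proof}

{\bf B) Functions on the disk.} Let $Z\subset\CO_C$ be compact and put $U=\BB_C\setminus Z$. We view $[\BB_C]$ as a tree hanging down from its Gauss point $\zeta$. Lengths and slopes are measured by the \emph{depth} $\ell(x)=-\log_p\rad(x)$. The points of $Z$ are ends of the tree, so $[U]$ is path connected.

A connected affinoid subdomain of $\BB_C$ is a closed disk minus finitely many open disks. For an invertible function $g$ on it, $v(g)$ is a constant plus an integral combination of the functions $v(T-a)$, with $a$ in the removed disks (\cite[Ch.~2]{FvdP}). Hence a function $u$ which is $\kappa$-integral at $x\in[U]$ has two properties.
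\begin{itemize}
\item[(S1)] Near $x$, it is continuous and locally constant off finitely many segments of finite length. On these it is piecewise affine with slopes in $\kappa\BZ$.
\item[(S2)] If $x\ne\zeta$, the sum of its outgoing slopes at $x$ is at most $0$.
\end{itemize}
For (S2), note that this sum is $0$ for each $v(g_i)$, and that for some $i$ we have $u\le\kappa\,v(g_i)$ with equality at $x$.

\begin{lemma}\label{tree}
Let $u:[U]\to\BR$ be $\kappa$-integral at every point, where $\kappa$ may depend on the point.

{\rm a)} Suppose that $u$ has slope $-j<0$ in some downward direction at $x_0$. Let $D_1,\dots,D_q$ be disjoint closed disks covering $Z$, whose Gauss points $\zeta_i$ have depth greater than $\ell(x_0)+1$. Then there are $j_i\ge0$ with $\sum j_i=j$ such that, if $j_i>0$, the point $\zeta_i$ lies below $x_0$ and all slopes of $u$ along the path from $x_0$ to $\zeta_i$ are at most $-j_i$.

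{\rm b)} Suppose that $u$ has no negative downward slope. If $0<\ell(x)<\infty$, every downward slope of $u$ at $x$ is at most $(u(x)-u(\zeta))/\ell(x)$.
\end{lemma}

\begin{proof}
a) Consider the downward paths which leave $x_0$ in the given direction, along which $u$ strictly decreases, and which do not pass below any $\zeta_i$. Let $\CT$ be their union. The points which are not strictly below any $\zeta_i$ form a compact subset of $[U]$. By (S1), $\CT$ is therefore a finite tree. Subdivide it so that $u$ decreases at a constant rate on each edge.

Take a vertex other than $x_0$ and the $\zeta_i$. By (S2), the rates on the edges of $\CT$ just below it add up to at least the rate on the edge just above it. In particular, every lower end of $\CT$ is some $\zeta_i$. Send a mass $j$ down the first edge, and divide it at each vertex in proportion to the rates. By induction, the mass on an edge is at most its rate. Let $j_i$ be the mass that arrives at $\zeta_i$.

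b) By (S2) and the hypothesis, the slopes of $u$ do not increase along a downward path starting at $\zeta$. The claim follows from this concavity.
\end{proof}

{\bf C) Conclusion.} We now prove Theorem \ref{schwarz}. The function $e\circ f$ is locally constant and $U$ is connected, so $e\circ f$ is constant.

Let $u=w\circ f$. We claim that $u$ has no negative downward slope. Suppose that it has slope $-j<0$ at $x_0$, and take $D_i$ and $j_i$ as in Lemma \ref{tree}(a). If $j_i>0$, all slopes on the path from $x_0$ to $\zeta_i$ are negative. Proposition \ref{integral}(a) then gives $du/d\ell\le-\eps u$ on this path. Hence, at each of its points $x$,
\[
u(x)\le A\exp(-\eps\ell(x))=A\rad(x)^\delta,\qquad A=u(x_0)\exp(\eps\ell(x_0)).
\]
Let $\zeta_i^+$ be the point at distance $1$ above $\zeta_i$. Since $u>0$,
\[
j_i\le u(\zeta_i^+)-u(\zeta_i)\le A\,p^\delta\rad(D_i)^\delta .
\]
Summing gives $\sum_i\rad(D_i)^\delta\ge j/(Ap^\delta)$. But $Z$ is compact and $\CH^\delta(Z)=0$, so $Z$ has finite covers by disjoint closed disks for which this sum is arbitrarily small. This proves the claim.

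By Lemma \ref{tree}(b), a downward slope at a point $x$ with $\ell(x)\ge1/\eps$ is less than $\eps u(x)$. By Proposition \ref{integral}(a) it is zero. So $u$ is constant on $[D]\setminus Z$ for every closed disk $D$ of radius $p^{-1/\eps}$. This proves (i).

For (ii), let $D$ be the disk of this radius around $z$. Then $w\circ f\ge w_0$ on $[D]\setminus Z$. By Lemma \ref{wlemma}(b), $v_1\circ f\ge-L$ there, for an integer $L\ge0$ depending only on $w_0$. Rescale $D$ to the unit disk, and form the function $\Phi$ of Proposition \ref{integral}(b) on it. Its oscillation is at most $I=(L+M)[K:K_l]$, and its slopes lie in $p^{-2}\BZ$.

If $\Phi$ had a negative downward slope, Lemma \ref{tree}(a), applied to small disks $D_i$, would give arbitrarily long paths on which all slopes are at most $-p^{-2}$. This is impossible because $\Phi$ is bounded. By Lemma \ref{tree}(b), all downward slopes of $\Phi$ therefore vanish at depth greater than $p^2I$. Undoing the rescaling, we find that $\Phi(z')=\Phi(z)$ as soon as
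\[
v(z-z')\ge\Lambda(w_0,M):=1/\eps+p^2I+1 .
\]
Proposition \ref{integral}(c) completes the proof. \qed

\subsection{The proof of the extension theorem: smooth spaces}\label{ss:smooth}
Put $U=X\setminus Z$ and let $f:U^\diam\to\Sht_K$ be given. Uniqueness in Theorem \ref{main} follows from (T1) and Lemma \ref{sep}(a). In particular, existence is a local question on $X$. Here we prove it for smooth $X$.

\smallskip
{\bf A) Reduction to an algebraically closed field.} Suppose that the base change of $f$ to some $C/F$ extends to $\bar f$ on $X_C^\diam$. For any two $F$-embeddings $C\to C'$, the two pull-backs of $\bar f$ to $X_{C'}^\diam$ extend the same morphism on $U_{C'}^\diam$, so they agree. By Lemma \ref{sep}(b), $\bar f$ descends to $X^\diam$. We may thus assume that $F=C$.

\smallskip
{\bf B) Uniform continuity.} We may assume that $X$ is affinoid with \'etale coordinates $T_1,\dots,T_d$. Rescale them so that the dual derivations $\partial_i$ map a ring of definition $A_0$ of $\CO(X)$ into $p^2A_0$. The Taylor series $g\mapsto\sum_\beta\partial^\beta(g)\lambda^\beta/\beta!$ then defines an action $(z,\lambda)\mapsto z+\lambda$ of the additive group $\BB^d$ on $X$, with $T(z+\lambda)=T(z)+\lambda$. For $C'/C$, the map $T$ is a local homeomorphism on $X(C')$. So the sets $z+p^a\CO_{C'}^d$ form a basis of neighborhoods of $z\in X(C')$.

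Let $z$ and $z'=z+\lambda$ be points of $U(C')$, and let $a\geq 0$ be an integer with $v(\lambda)\ge a$. The disk $\xi\mapsto z+\xi p^{-a}\lambda$ sends $0$ to $z$ and $p^a$ to $z'$. It is not contained in $Z$, so by (T2) we can apply Theorem \ref{schwarz} to it. We obtain:
\begin{itemize}
\item[(U1)] If $v(\lambda)\ge1/\eps$, then $e$ and $w$ take the same values at $f(z)$ and $f(z')$.
\item[(U2)] If $w(f(z))\ge w_0$ and $v(\lambda)\ge\Lambda(w_0,M)$, then $\nu(f(z),f(z'))\ge M$.
\end{itemize}

\smallskip
{\bf C) Passing to the limit.} Strictly totally disconnected perfectoid spaces form a basis for the $v$-topology (\cite[\S7]{Sch}). So it suffices to define $\bar f(z)\in\Sht_K(S)$, functorially, for each morphism $z:S\to X$ from such a space. Recall that $[S]=\pi_0(S)$ is profinite, that the completed residue fields of $S$ are algebraically closed, and that $\underline K$-torsors on $S$ are trivial.

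For every integer $a\ge0$ there is $\lambda\in p^a\CO^+(S)^d$ such that $z+\lambda$ factors through $U$. Indeed, let $x\in[S]$ have completed residue field $C'$. By (T1), the $\lambda\in(C')^d$ with $v(\lambda)>a$ and $z(x)+\lambda\in U(C')$ form a non-empty open set. It meets the image of $\CO(S)^d$, which is dense. Both conditions then hold on an open and closed neighborhood of $x$. We conclude by gluing over a finite partition of $[S]$.

Choose in this way $z_j=z+\lambda_j:S\to U$ with $\lambda_j\in p^{\,j+1/\eps}\CO^+(S)^d$, for $j\ge0$. Lift $f(z_j)$ to $\alpha_j\in\Sht_\infty(S)$, and put $s_j=s(\alpha_j)$. By (U1), the functions $e(\alpha_j)$ and $w(s_j)$ on $[S]$ do not depend on $j$. As $v_{S,1}(s_0)>-\infty$, Lemma \ref{wlemma}(b) gives $w_0>0$ with $w(s_j)\ge w_0$ on $[S]$. By (U2), there are integers $M_j\to\infty$ such that $\nu(f(z_j),f(z_{j+1}))>M_j$ at every point of $[S]$.

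Thus for each $x\in[S]$ there is $k\in K$ with $v_{x,1}(s_{j+1}k-s_j)>M_j$, and this inequality persists near $x$. Multiplying $\alpha_1,\alpha_2,\dots$ in turn by locally constant maps $[S]\to K$, we can arrange that
\[
v_{S,1}(s_{j+1}-s_j)\ge M_j\qquad\text{for all }j .
\]
Then $(s_j)$ converges in $H(S)$. By Proposition \ref{closed}, its limit is $s(\alpha)$ for some $\alpha\in\Sht_\infty(S)$. Let $\bar f(z)$ be the image of $\alpha$ in $\Sht_K(S)$.

At each $x\in[S]$, the value of $\bar f(z)$ is the limit of the $f(z_j(x))$ for the distance $p^{-\nu}$. By (U1) and (U2), this limit is the same for all sequences of points of $U$ converging to $z(x)$, over any extension of the residue field. If $z(x)$ lies in $U$, it equals $f(z(x))$. By Lemma \ref{sep}(a), $\bar f(z)$ is therefore independent of all choices, is functorial in $S$, and equals $f(z)$ when $z$ factors through $U$. This proves Theorem \ref{main} for smooth $X$. \qed

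\subsection{The proof of Theorem \ref{thmC}}
By Lemma \ref{sep}(b), applied to $S^\diam\to\Spd(F)$, it is enough to show that a morphism $f:S^\diam\to\Sht_K$ is constant on $S(C)$ for each $C/F$. So let $F=C$.

As $S$ is connected, we may treat its irreducible components separately. In the algebraic case we may also pass to affine open subsets. We may thus assume that $S$ is a dense Zariski open subset of a reduced irreducible proper rigid space $\overline S$. By resolution of singularities (\cite[Thm.~5.2.2]{Te}) we may take $\overline S$ smooth and connected. By \S\ref{ss:smooth} and Lemma \ref{examples}(a), $f$ extends to $\overline S$. So we may assume that $S=\overline S$.

The function $w\circ f$ is positive and continuous on the compact space $[S]$. Hence $v_1\circ f\ge-L$ for some integer $L\geq 0$. Fix $z\in S(C)$ and $M\ge0$, and form the function $\Phi$ of Proposition \ref{integral}(b). We show that $\Phi$ is constant.

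Let $x$ be a point where $\Phi$ is minimal. On an affinoid neighborhood $V$ of $x$ there is an invertible function $g$ with $\Phi\le p^{-2}v(g)$ and with equality at $x$. Then $|g|$ attains its maximum over $[V]$ at $x$. This maximum is $|a|$ for some $a\in C^\times$. Since $S$ is proper, $x$ is an interior point of $V$ over $C$. This means that the reduction at $x$ of every power-bounded function on $V$ is algebraic over the residue field of $C$ (\cite[\S2.5]{Be}). So we can choose $a$ such that $|g-a|<|a|$ at $x$, and hence near $x$. Then $v(g)$ is constant near $x$, and $\Phi\le\Phi(x)$ there.

The set where $\Phi$ is minimal is thus open and closed, so $\Phi$ is constant. By Proposition \ref{integral}(c), $\nu(f(z),f(z'))\ge M$ for all $z'\in S(C)$. Since $M$ is arbitrary, $f(z')=f(z)$. \qed

\subsection{The proof of the extension theorem: normal spaces}\label{ss:normal}
We may assume that $X$ is affinoid and that $A=\CO(X)$ is a normal domain. The ring $A$ is excellent of characteristic zero, so $\Spec(A)$ has a projective desingularization \cite{Te}. Let $\pi:X'\to X$ be its analytification. Then $X'$ is smooth and $\pi$ is proper and surjective, so $\pi^\diam$ is a $v$-surjection (\cite[Lem.~12.11]{Sch}).

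The set $\pi^{-1}(Z)$ is $\delta$-thin. Condition (T2) is inherited from $Z$. Condition (T1) follows from Lemma \ref{examples}(a), since $\pi$ is an open immersion outside a nowhere dense closed analytic subset of $X'$. By \S\ref{ss:smooth}, $f\circ\pi^\diam$ extends to a morphism $f':X'^\diam\to\Sht_K$.

By Zariski's connectedness theorem, the fiber of $\pi$ over a point of $X(C)$ is the analytification of a connected projective $C$-scheme. By Theorem \ref{thmC}, $f'$ is constant on it. Lemma \ref{sep}(b) shows that $f'$ descends to $X^\diam$. The resulting morphism extends $f$, because it does so after pull-back by $\pi^\diam$. This completes the proof of Theorem \ref{main}. \qed

\section{Further questions}\label{s:q}

\noindent 1) What is the best exponent in Theorem \ref{main}? The value \eqref{delta} is small, mainly because of the degree of the cover used in Proposition \ref{integral}(a). By Remark \ref{sharp}, an exponent valid for all local Shimura data is at most $1$. We do not know whether $\delta=1$ works for all of them. That would be an exact analogue of Painlev\'e's theorem.

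\smallskip
\noindent 2) Let $\mu$ be minuscule. Are the loci in $\CM_{K,C}$ defined by $e=e_0$ and $w\ge w_0$, for $e_0\in\BZ$ and $w_0\in\BQ_{>0}$, affinoid? This would bear on the conjecture that local Shimura varieties are Stein.

\end{document}
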